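\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\diag}{\mathsf{diag}}
\newcommand{\op}{{\rm op}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}

\title{Order-Optimal Secrecy on MIMO Wiretap Channels\\ at Every Block Length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Alice sends a message to Bob over one block of a Rayleigh fading MIMO channel while Eve listens. We ask how small Eve's advantage can be if Bob is to decode. Provided Bob's SNR exceeds Eve's by a sufficient margin, we determine the logarithm of the best advantage, over all codes, up to an absolute constant factor. The constant does not depend on the numbers of antennas, the coherence time, the rate or the SNRs. The optimal order is attained by lattice coset codes whose dual coarse lattice has a large minimum nuclear norm. For each given lattice code we also find the exact order of Eve's advantage at low SNR. It is governed by the same norm, and not by the inverse determinant sum proposed earlier as a design criterion. Block and fast fading channels are treated as well, and the Alamouti and Golden codes serve as examples.
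\end{abstract}

\section{Introduction}

In Wyner's wiretap channel \cite{Wyner}, Alice wants Bob to recover a message about which Eve learns almost nothing. For fixed MIMO channels, the largest rate at which this is possible with long codes is known \cite{KW,OH}. Belfiore and Oggier \cite{BO} took up the problem of short codes on Rayleigh fading channels. They bounded Eve's probability of correct decision for a coset code $\Lambda_b/\Lambda_e$ and, from a high SNR approximation of the bound, proposed to minimize
\begin{equation}\label{eq:BO}
\sum_{X\in\Lambda_e\setminus\{0\}}\det(XX^*)^{-n_e-T},
\end{equation}
where $n_e$ is the number of Eve's antennas and $T$ is the coherence time.

Their bound was later related to the flatness factor of \cite{LLBS}, which led to well-rounded designs \cite{Gnilke,Damir}. Luzzi, Vehkalahti and Ling \cite{LVL} used the minimum determinant of the dual lattice to come within a gap of the secrecy capacity with long codes, and compound channels are treated in \cite{CLB}. For single antenna fast fading, a criterion based on the $\ell_1$ norm was proposed by Miller \cite{Miller}. These works bound Eve's success from above. Finite length converse bounds for Gaussian channels, aimed at second order rates, appear in \cite{YSP}.

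Two questions remain. How small can Eve's advantage be, for any code, at a given block length? Which property of a lattice really determines it? We answer the first up to a constant factor in the exponent, and the second exactly at low SNR.

The model is that of \cite{BO}:
\begin{equation}\label{eq:model}
Y=\sqrt{\gamma_b}\,H_bX+V_b,\qquad Z=\sqrt{\gamma_e}\,H_eX+V_e .
\end{equation}
The codeword $X$ is $n_t\times T$, the matrices $H_b$ and $H_e$ are $n_b\times n_t$ and $n_e\times n_t$, and $n_t\le\min(T,n_b,n_e)$. All fading and noise entries are independent $\mathcal{CN}(0,1)$. Each receiver knows its own channel, and Alice knows neither.

A \emph{code} is any family of $M\ge2$ probability laws $\mu_1,\dots,\mu_M$. To send a uniform message $m$, Alice draws $X$ from $\mu_m$. As in \cite{BO}, no power constraint is imposed. If $p_m$ is the density of Eve's observation given $m$ and $H_e$, and $\bar p=\frac1M\sum_mp_m$, her \emph{advantage} is the average variational distance
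\[
\Delta=\EE_{H_e}\,\frac1{2M}\sum_m\|p_m-\bar p\|_1 .
\]
Her best average probability of correct decision satisfies $\bar P_{c,e}-\frac1M=\frac1M\EE\int\max_m(p_m-\bar p)$, whence
\begin{equation}\label{eq:equiv}
\Delta/M\le \bar P_{c,e}-1/M\le\Delta .
\end{equation}
With $R=\frac1T\log_2M$ the rate, set
\[
G=\frac{n_b\gamma_b}{\gamma_e}\,2^{-R/n_t},\qquad
\boxed{\ \Ec=n_t\min\Big\{G,\ \sqrt{TG},\ \frac{TG}{n_e}\Big\}.\ }
\]

\begin{thm}\label{thm:main}
There are absolute constants $c,C>0$ such that the following hold for all $n_t,n_b,n_e,T,M,\gamma_b,\gamma_e$ as above.
\begin{enumerate}
\item Every code that Bob decodes with average error probability at most $1/100$ has $\Delta\ge\frac18e^{-C\Ec}$.
\item If $G\ge Cn_e$, there is a lattice coset code of finite power that Bob decodes with average error probability at most $1/100$, and for which $\Delta\le5e^{-c\Ec}$.
\end{enumerate}
\end{thm}

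The condition $G\ge Cn_e$ says that $R$ lies below $n_t\log_2\frac{n_b\gamma_b}{n_e\gamma_e}$ by a constant number of bits per antenna. The codes in the second part are designed by the criterion
\[
\boxed{\ \max_{\Lambda_e}\ \min_{U\in\Lambda_e^\vee\setminus\{0\}}\|U\|_*\ }
\]
at a given volume, where $\Lambda_e^\vee$ is the dual lattice and the nuclear norm $\|U\|_*$ is the sum of the singular values of $U$. Theorem~\ref{thm:exact} will show that this norm gives the true low SNR exponent of every lattice code.

Section~\ref{sec:gauss} proves a converse for Gaussian channels and recalls a bound on Gaussian sums. Section~\ref{sec:mimo} proves both theorems. Section~\ref{sec:block} covers block and fast fading, and Section~\ref{sec:ex} gives examples.

\section{Gaussian Channels}\label{sec:gauss}

We view $\CC^{n_t\times T}$ as a Euclidean space of dimension $N=2n_tT$, with inner product $\langle X,U\rangle={\rm Re}\,\Tr(XU^*)$ and norm $\|X\|$. A ball of radius $r$ has volume at most $(2\pi er^2/N)^{N/2}$.

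Fix a code, and let $\Delta(t)$ be the advantage of a receiver who sees $X+\sqrt t\,V$, where $V$ has independent $\mathcal{CN}(0,1)$ entries. It is the variational distance between the joint law of message and observation and the product of their marginals. It does not increase with $t$.

We first show that a code with many messages still leaks at a noise level far above the one it was designed for.

\begin{lem}\label{lem:volume}
If the message can be decoded at noise level $t_b$ with error probability at most $1/50$, then $\Delta(t_0)\ge1/4$ for $t_0=t_bM^{2/N}/(80e)$.
\end{lem}
\begin{IEEEproof}
If $t_0\le t_b$, then $\Delta(t_0)\ge0.98-1/M\ge0.48$ by (\ref{eq:equiv}).

Otherwise put $t_1=2t_0$, $Y=X+\sqrt{t_b}\,V$ and $Z=Y+\sqrt{t_1-t_b}\,V'$, with $V'$ an independent copy of $V$. Let $D_1,\dots,D_M$ be the disjoint decoding regions for $Y$, and define
\[
\varphi(m,z)=\PP\big(Y\in D_m,\ \|Y-z\|^2\le5Nt_1\ \big|\ m,\ Z=z\big)\in[0,1].
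\]
Since $\EE\|Y-Z\|^2\le Nt_1/2$, Markov's inequality gives $\EE\varphi\ge0.88$ under the joint law of $(m,Z)$.

Given $(m,X,Z)$, the matrix $Y$ is Gaussian with independent entries of variance $t_b(1-t_b/t_1)\ge t_b/2$. Its density given $(m,Z)$ is therefore at most $(\pi t_b/2)^{-N/2}$. As the $D_m$ are disjoint, for every $z$,
\[
\sum_m\varphi(m,z)\le\frac{(10\pi et_1)^{N/2}}{(\pi t_b/2)^{N/2}}=2^{-N/2}M\le\frac M2 .
\]
Thus $\EE\varphi\le1/2$ under the product law, and $\Delta(t_0)\ge\Delta(t_1)\ge0.38$.
\end{IEEEproof}

Next we limit how fast more noise can remove this leakage. The argument is a form of the classical logarithmic convexity method for the backward heat equation.

\begin{lem}\label{lem:threelines}
If $\Delta(t_0)\ge1/4$, then $\Delta(t)\ge e^{-5Nt/t_0}$ for all $t\ge t_0$.
\end{lem}
\begin{IEEEproof}
For ${\rm Re}\,z>0$ let $g_z(x)=(\pi z)^{-N/2}e^{-\|x\|^2/z}$. Then $g_z*g_w=g_{z+w}$ and $\|g_z\|_1=(|z|/{\rm Re}\,z)^{N/2}$. Put $f_m=\mu_m-\frac1M\sum_k\mu_k$, so that $\Delta(t)=\frac1{2M}\sum_m\|f_m*g_t\|_1$. Let $s_m$ be the sign of $f_m*g_{t_0}$, and consider the holomorphic function
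\[
F(z)=\Big(\frac{t_0}z\Big)^{N/2}\frac1{2M}\sum_m\int s_m\,(f_m*g_z),
\]
for which $F(t_0)=\Delta(t_0)$.

Each $f_m$ has total variation norm at most 2. On the strip $t_0/2\le{\rm Re}\,z\le2t$ we thus have $|F(z)|\le(t_0/{\rm Re}\,z)^{N/2}\le2^{N/2}$. On the line ${\rm Re}\,z=2t$, writing $g_z=g_t*g_{z-t}$ gives
\[
|F(z)|\le\Big(\frac{t_0\,|z-t|}{t\,|z|}\Big)^{N/2}\Delta(t)\le\Delta(t).
\]
Hadamard's three lines theorem yields $1/4\le2^{N/2}\Delta(t)^\theta$, with $\theta=\frac{t_0/2}{2t-t_0/2}\ge\frac{t_0}{4t}$. Hence $\Delta(t)\ge2^{-(2N+8)t/t_0}$. Finally $(2N+8)\log2\le5N$ because $N\ge2$.
\end{IEEEproof}

In the other direction we use Gaussian sums. For a positive definite $n_t\times n_t$ matrix $A$, Poisson summation gives
\begin{equation}\label{eq:poisson}
\vartheta_A(y):=\vol(\Lambda_e)\frac{(\det A)^T}{\pi^{N/2}}\sum_{x\in\Lambda_e+y}e^{-\Tr(x^*Ax)}
=\sum_{U\in\Lambda_e^\vee}e^{-Q_A(U)}e^{2\pi i\langle U,y\rangle},
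\end{equation}
where $Q_A(U)=\pi^2\Tr(U^*A^{-1}U)$. The nuclear norm enters through the Cauchy--Schwarz inequality $\|U\|_*\le\|A^{1/2}\|\,\|A^{-1/2}U\|$, that is,
\begin{equation}\label{eq:CS}
Q_A(U)\ge\pi^2\|U\|_*^2/\Tr A .
\end{equation}
The following is a simple form of Banaszczyk's tail bound \cite{Ban}, which is also used in \cite{LVL}.

\begin{lem}\label{lem:ban}
If $Q_A(U)\ge q\ge2N$ for all nonzero $U\in\Lambda_e^\vee$, then $\epsilon:=\sum_{U\ne0}e^{-Q_A(U)}\le\min\{1/2,\,2e^{-q/4}\}$.
\end{lem}
\begin{IEEEproof}
The left side of (\ref{eq:poisson}) shows that $\vartheta_{2A}(0)\le2^{N/2}\vartheta_A(0)$. Hence $\epsilon\le e^{-q/2}\vartheta_{2A}(0)\le\eta(1+\epsilon)$, where $\eta=2^{N/2}e^{-q/2}\le e^{-0.32q}<1/3$. This gives $\epsilon\le3\eta/2$.
\end{IEEEproof}

\section{The MIMO Case}\label{sec:mimo}

Write $W_b=H_b^*H_b$ and $W_e=H_e^*H_e$. The estimates on these matrices that we need are in Lemma~\ref{lem:wishart} of the Appendix.

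\subsection{A lower bound for all codes}

We prove the first part of Theorem~\ref{thm:main}. The event $W_b\preceq32n_bI$ has probability at least $1/2$, so it contains a channel $H_b$ on which Bob errs with probability at most $1/50$. A receiver at noise level $t_b=1/(32n_b\gamma_b)$ can simulate this channel, by multiplying by $\sqrt{\gamma_b}H_b$ and adding noise. Lemma~\ref{lem:volume} therefore applies.

Now let $s>0$. Whenever $W_e\succeq sI$, Eve can invert her channel and add noise to obtain the Gaussian channel of level $t=1/(\gamma_es)$. Here $t/t_0=G_0/s$ with $G_0=2560\,e\,G$. By Lemmas~\ref{lem:volume} and~\ref{lem:threelines},
\begin{equation}\label{eq:conv}
\Delta\ge\tfrac14\,\PP(W_e\succeq G_0I),\qquad
\Delta\ge\tfrac14\,\PP(W_e\succeq sI)\,e^{-5NG_0/s}\quad\text{for all }s>0 .
\end{equation}
We have $\PP(W_e\succeq sI)\ge e^{-n_ts}$. The three terms of $\Ec$ are obtained as follows.
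\begin{itemize}
\item The first bound in (\ref{eq:conv}) gives $\Delta\ge\frac14e^{-Cn_tG}$.
\item The second, with $s=\sqrt{TG}$, gives $\Delta\ge\frac14e^{-Cn_t\sqrt{TG}}$.
\item If $n_e\ge32n_t$, take $s=n_e/8$. Then $\PP(W_e\succeq sI)\ge1/2$ and $\Delta\ge\frac18e^{-Cn_tTG/n_e}$. If $n_e<32n_t$, then $G\le32TG/n_e$, and this bound follows from the first one.
\end{itemize}
Taking the best of the three proves $\Delta\ge\frac18e^{-C\Ec}$.

\subsection{Lattice codes that meet the bound}

Let $\Lambda_e\subset\Lambda_b$ be lattices of rank $N$ and index $M$, with cosets $\Lambda_e+c_m$. We use the Gaussian shaping of \cite{LLBS}: Alice sends $x\in\Lambda_e+c_m$ with probability proportional to $e^{-\gamma_e\|x\|^2}$. This code has finite power. Put
\[
\nu(\Lambda_e)=\min_{U\in\Lambda_e^\vee\setminus\{0\}}\|U\|_* .
\]

\begin{prop}\label{prop:design}
Let $D=\pi^2\nu(\Lambda_e)^2/\gamma_e$. If $D\ge12Nn_en_t$, then
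\[
\Delta\le5\exp\Big(-\frac14\min\Big\{\frac D{2N},\ \sqrt D,\ \frac D{6n_en_t}\Big\}\Big).
\]
\end{prop}
\begin{IEEEproof}
Choose $s=\max\{6n_en_t,\ \min(\sqrt D,D/2N)\}$, so that $6n_en_t\le s\le D/2N$. Since $\EE e^{\Tr W_e/2}=2^{n_en_t}$,
\[
\PP(\Tr W_e+n_t>s)\le2^{n_en_t}e^{(n_t-s)/2}\le e^{-s/4}.
\]

Suppose that $\Tr W_e+n_t\le s$, and let $A=\gamma_e(W_e+I)$. By (\ref{eq:CS}), Lemma~\ref{lem:ban} applies with $q=D/s$. Since $Q_{\gamma_eI}\ge Q_A$, both $\vartheta_A$ and $\vartheta_{\gamma_eI}$ take values in $[1-\epsilon,1+\epsilon]$. Completing the square in $\gamma_e\|x\|^2+\|z-\sqrt{\gamma_e}H_ex\|^2$ gives
\[
p_m(z)=p_0(z)\,\frac{\vartheta_A(c_m-\sqrt{\gamma_e}A^{-1}H_e^*z)}{\vartheta_{\gamma_eI}(c_m)},
\]
where $p_0$ is the output density for a continuous Gaussian input of variance $1/\gamma_e$. Thus $p_m\ge\frac{1-\epsilon}{1+\epsilon}p_0$ for every $m$, and any two of the $p_m$ are at variational distance at most $2\epsilon$.

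Altogether $\Delta\le e^{-s/4}+4e^{-D/(4s)}$. Both $s$ and $D/s$ are at least the minimum in the statement.
\end{IEEEproof}

It remains to find lattices that suit Bob and have a large $\nu$.

\begin{prop}\label{prop:exist}
There are an absolute constant $c_1>0$ and lattices $\Lambda_e\subset\Lambda_b$ of index $M$ such that Bob's average error probability is at most $1/100$ and $\pi^2\nu(\Lambda_e)^2/\gamma_e\ge c_1n_tNG$.
\end{prop}
\begin{IEEEproof}
Let $\beta=10^{-6}/(\pi e)$, $K=10^6\pi e/\beta$ and $v=(K/(n_b\gamma_b))^{N/2}$. Draw $\Lambda_b$ from the ${\rm SL}_N(\RR)$-invariant probability measure on lattices of volume $v$. Draw $\Lambda_e$ uniformly among its sublattices of index $M$. The law of $\Lambda_e^\vee$ is invariant too, and its volume is $1/(Mv)$. By Siegel's theorem \cite{Siegel}, the mean number of nonzero points of such a lattice $\Lambda$ in a set $S$ is $\vol(S)/\vol(\Lambda)$.

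Bob inverts his channel, obtains $X+V'$, and finds the closest point of $\Lambda_b$ for the quadratic form $\gamma_b\|H_bx\|^2$. His error probability does not depend on $X$. Let
\[
\Bc=\{x:\gamma_b\|H_bx\|^2\le500N\}.
\]
An error requires one of three events.
\begin{itemize}
\item $V'\notin\Bc$. This has probability at most $10^{-3}$, as $\EE\gamma_b\|H_bV'\|^2=N/2$.
\item $\det W_b<(\beta n_b)^{n_t}$. This has probability at most $10^{-3}$ by Lemma~\ref{lem:wishart}.
\item $\det W_b\ge(\beta n_b)^{n_t}$, and $V'-\Bc$ contains a nonzero point of $\Lambda_b$. This has probability at most $10^{-3}$, because then
\[
\vol(\Bc)\le(1000\pi e)^{N/2}\det(\gamma_bW_b)^{-T}\le10^{-3}v .
\]
\end{itemize}
By Markov's inequality, $\Lambda_b$ has error probability at most $1/100$ with probability at least $0.7$.

Let $B_*$ be the unit ball of the nuclear norm, and define $\nu_0$ by $\nu_0^N\vol(B_*)Mv=1/2$. With probability at least $1/2$, we have $\nu(\Lambda_e)\ge\nu_0$. Lemma~\ref{lem:ball} of the Appendix gives
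\begin{equation}\label{eq:nu0}
\nu_0^2\ge\frac{n_tN}{64\pi e}\,\vol(\Lambda_e)^{-2/N}=\frac{n_tN}{64\pi eK}\,\gamma_eG .
\end{equation}
Since $0.7+0.5>1$, some pair has both properties.
\end{IEEEproof}

If $G\ge12n_e/c_1$, Proposition~\ref{prop:design} applies to this pair. From $D\ge2c_1n_t^2TG$ we get
\[
\frac D{2N}\ge\frac{c_1}2n_tG,\qquad \sqrt D\ge\sqrt{2c_1}\,n_t\sqrt{TG},\qquad \frac D{6n_en_t}\ge\frac{c_1}3\,\frac{n_tTG}{n_e}.
\]
This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
At a fixed rate, the optimal exponent grows like $T$ while $T\le n_e^2/G$, and then like $\sqrt T$ until $T$ reaches $G$. A longer coherence time improves it by at most a constant factor.
\end{remark}

\subsection{The exact exponent of a given lattice code}

We now fix lattices $\Lambda_e\subsetneq\Lambda_b$ of rank $N$ and use infinite constellations, as in \cite{BO}. Eve then observes the output of her inverted channel modulo $\Lambda_e$. Relative to the uniform law on the torus, its density is $p_m(y)=\vartheta_A(y-c_m)$, now with $A=\gamma_eW_e$.

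Let $\Uc=\Lambda_e^\vee\setminus\Lambda_b^\vee$ and $\nu=\min_{U\in\Uc}\|U\|_*$. If $\Lambda_e=k\Lambda_b$, then $\nu=\nu(\Lambda_e)$, because a vector of least norm is primitive. We write $\asymp$ for equality up to positive factors bounded away from $0$ and $\infty$ as $\gamma_e\to0$.

\begin{thm}\label{thm:exact}
Let $r$ be the largest rank of a matrix $U\in\Uc$ with $\|U\|_*=\nu$, and let $\kappa=r(n_e-n_t)/2+r^2/4$. As $\gamma_e\to0$,
\[
\boxed{\ \bar P_{c,e}-\frac1M\ \asymp\ \Delta\ \asymp\ \gamma_e^{-\kappa}\exp\Big(-\frac{2\pi\nu}{\sqrt{\gamma_e}}\Big).\ }
\]
The mutual information between the message and Eve's observation is $\asymp\gamma_e^{-\kappa}\exp(-2\sqrt2\,\pi\nu/\sqrt{\gamma_e})$.
\end{thm}
\begin{IEEEproof}
Averaging over $m$ keeps exactly the frequencies in $\Lambda_b^\vee$, so
\[
p_m(y)-\bar p(y)=\sum_{U\in\Uc}e^{-Q_A(U)}e^{2\pi i\langle U,y-c_m\rangle}.
\]
The $L^1$ norm of this function lies between the largest modulus of its coefficients and the sum of their moduli. With $a=\pi^2/\gamma_e$ and $K_a(U)=\EE\exp(-a\Tr(U^*W_e^{-1}U))$, we obtain
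\begin{equation}\label{eq:sandwich}
\tfrac12\max_{U\in\Uc}K_a(U)\le\Delta\le\tfrac12\sum_{U\in\Uc}K_a(U).
\end{equation}

There are finitely many $U\in\Uc$ of nuclear norm $\nu$. By Lemma~\ref{lem:laplace} of the Appendix, their largest term and their sum are both $\asymp a^\kappa e^{-2\nu\sqrt a}$.

All other $U\in\Uc$ have $\|U\|_*\ge\nu'$ for some $\nu'>\nu$. Fix $\lambda\in(\nu/\nu',1)$. By (\ref{eq:CS}),
\[
a\Tr(U^*W_e^{-1}U)+\lambda^2\Tr W_e\ge2\lambda\sqrt a\,\|U\|_* .
\]
Hence $K_a(U)\le(1-\lambda^2)^{-n_en_t}e^{-2\lambda\sqrt a\|U\|_*}$. For $a\ge1$ these terms add up to $O(e^{-2\lambda\nu'\sqrt a})$, which is negligible. With (\ref{eq:equiv}), this proves the first claim.

Given $H_e$, Pinsker's inequality bounds the mutual information below by $\frac12\max_{\Uc}e^{-2Q_A}$. For the upper bound, (\ref{eq:CS}) and Lemma~\ref{lem:ban} give $\bar p\ge1/2$ whenever $\Tr W_e\le a\,\nu(\Lambda_e)^2/(2N)$. The mutual information is then at most
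\[
\frac1M\sum_m\int\frac{(p_m-\bar p)^2}{\bar p}\le2\sum_{U\in\Uc}e^{-2Q_A(U)} .
\]
The complementary event has probability exponentially small in $a$, and on it the information is at most $\log M$. Averaging over $H_e$ gives the expressions in (\ref{eq:sandwich}) with $2a$ in place of $a$, up to constant factors and a negligible term.
\end{IEEEproof}

\begin{remark}
Before its high SNR approximation, the bound of \cite{BO} reads $\bar P_{c,e}\le\frac1M\EE\vartheta_A(0)=\frac1M\big(1+\sum_{U\ne0}K_a(U)\big)$. When $\nu=\nu(\Lambda_e)$, it therefore gives Eve's advantage to the correct order. The criterion is lost only in the passage to (\ref{eq:BO}).
\end{remark}

\begin{remark}
Cubic shaping is costly for secrecy. If $\Lambda_e$ is a scaled rotation of $\ZZ^N$, some vector of an orthogonal basis of $\Lambda_e^\vee$ lies in $\Uc$, so $\nu^2\le n_t\vol(\Lambda_e)^{-2/N}$. The exponent depends on $\nu^2/\gamma_e$. By (\ref{eq:nu0}), every such lattice thus loses at least $10\log_{10}(n_tT)-O(1)$ dB to the best lattice of the same volume, whatever its determinants are.
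\end{remark}

\section{Block and Fast Fading Channels}\label{sec:block}

Suppose now that $H_b$ and $H_e$ are diagonal $n\times n$ matrices with independent $\mathcal{CN}(0,1)$ diagonal entries, and that $T\ge1$ is arbitrary. Fast fading is the case $T=1$. The nuclear norm is replaced by $\|U\|_{2,1}=\sum_i\|u_i\|$, where the $u_i$ are the rows of $U$. Inequality (\ref{eq:CS}) holds with this norm for diagonal $A$.

\begin{cor}
For block fading, Theorem~\ref{thm:main} holds with
\[
G=\frac{\gamma_b}{\gamma_e}2^{-R/n},\qquad \Ec=n\min\{G,\sqrt{TG}\},
\]
and with the condition $G\ge C$. Theorem~\ref{thm:exact} holds with $\nu=\min_{\Uc}\|U\|_{2,1}$ and $\kappa=w/4$, where $w$ is the largest number of nonzero rows of a minimizer.
\end{cor}
\begin{IEEEproof}
For the converse, choose an invertible $H_b$ with $\Tr W_b\le2n$ on which Bob errs with probability at most $1/50$. Apply Section~\ref{sec:gauss} to the code $H_bX$, with $t_b=1/\gamma_b$. Eve can simulate the level $1/(\gamma_es)$ when $W_e\succeq sW_b$. This event has probability $e^{-s\Tr W_b}\ge e^{-2ns}$, and the first two choices after (\ref{eq:conv}) give the bound.

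Proposition~\ref{prop:design} holds with $n_t=n$ and $n_e=1$, since $\Tr W_e$ is a sum of $n$ independent exponential variables. Proposition~\ref{prop:exist} holds with $n_b=1$, by two facts. First, $\EE(\det W_b)^{-1/2}=\pi^{n/2}$, which gives the required bound on small determinants. Second, the unit ball of the new norm has volume
\[
\frac{\big(\pi^T(2T)!/T!\big)^n}{N!}\le\Big(\frac{2\pi e^3}{nN}\Big)^{N/2},
\]
which is below the bound of Lemma~\ref{lem:ball}.

Finally, $K_a(U)$ factors over the rows. Each nonzero row contributes $\asymp a^{1/4}e^{-2\sqrt a\|u_i\|}$, by the scalar case of Lemma~\ref{lem:laplace}. The rest of the proof of Theorem~\ref{thm:exact} is unchanged.
\end{IEEEproof}

For $T=1$ we get a complex $\ell_1$ norm, in line with \cite{Miller}.

\section{Two MIMO Examples: The Alamouti and Golden Codes}\label{sec:ex}

Take $n_t=T=2$, $\vol(\Lambda_e)=1$ and $\Lambda_e=k\Lambda_b$.

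The Alamouti codewords \cite{Alamouti} fill a real space of dimension 4, on which $\|H_eX\|^2=\frac12\Tr(W_e)\|X\|^2$ and $\|U\|_*=\sqrt2\,\|U\|$. With duals taken in this space, the Fourier coefficients of Eve's noise are $\exp(-a\|U\|_*^2/\Tr W_e)$. The proof of Theorem~\ref{thm:exact}, applied to a scalar channel with $2n_e$ receive antennas, gives
\[
\Delta\asymp\gamma_e^{1/4-n_e}\exp\big(-2\sqrt2\,\pi\,d/\sqrt{\gamma_e}\big),
\]
where $d$ is the minimum Euclidean distance of $\Lambda_e^\vee$. The lattice $D_4$ is the densest in dimension 4 and is similar to its dual \cite{CS}, so it has the best exponent. Its gain over $\ZZ^4$ is a factor $\sqrt2$ in $\gamma_e$, or $1.5$ dB, for every $n_e$. This agrees with the preference for $D_4$ in \cite{BO}.

At full rate the two criteria disagree. For $2\times2$ matrices,
\[
\|U\|_*^2=\|U\|^2+2|\det U| .
\]
Uncoded QAM has $\nu^2=1$. The Golden code \cite{Golden} is a rotation of $\ZZ^8$, hence self-dual. Its least $|\det|$ is $1/\sqrt5$, attained at a vector of norm 1. So it has $\nu^2=1+2/\sqrt5\approx1.89$.

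Every rotation of $E_8$ has $\nu^2\ge2$. This includes rotations that contain matrices of rank one, for which (\ref{eq:BO}) has infinite terms. At low SNR, such a lattice leaks exponentially less than the Golden code. No lattice exceeds $\nu^2=4$, since $\|U\|_*^2\le2\|U\|^2$ and $E_8$ is the densest lattice in dimension 8 \cite{CS}.

\section{Conclusion}

For $G\ge Cn_e$, the best secrecy exponent on one block of a Rayleigh MIMO wiretap channel has order $n_t\min\{G,\sqrt{TG},TG/n_e\}$. Lattice coset codes reach this order, and the quantity to maximize is the minimum nuclear norm of the dual lattice.

Several points are not settled. The constants in Theorem~\ref{thm:main} are far from sharp, Bob's error probability is held fixed, and only the lower bound is proved when $G<Cn_e$. The lattices of Proposition~\ref{prop:exist} are random, and we know no explicit family that satisfies (\ref{eq:nu0}), up to a constant, for all $n_t$ and $T$.

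\appendix

We use two standard facts \cite[Theorem II.13]{DS} about a $p\times q$ matrix with independent real standard Gaussian entries. Its mean operator norm is at most $\sqrt p+\sqrt q$. If $p\ge q$, its least singular value is below $\sqrt p-\sqrt q-u$ with probability at most $e^{-u^2/2}$. Splitting into real and imaginary parts, a matrix $\Gamma$ with independent $\mathcal{CN}(0,1)$ entries has
\begin{equation}\label{eq:op}
\EE\|\Gamma\|_{\op}\le\sqrt2\,(\sqrt p+\sqrt q).
\end{equation}

\begin{lem}\label{lem:wishart}
Let $H$ be $p\times q$ with independent $\mathcal{CN}(0,1)$ entries, $p\ge q$, and let $W=H^*H$. For $s,\beta>0$:
\begin{enumerate}
\item $\PP(W\preceq32pI)\ge1/2$;
\item $\PP(W\succeq sI)\ge e^{-qs}$;
\item if $p\ge32q$, then $\PP(W\succeq\frac p8I)\ge1/2$;
\item $\PP(\det W<(\beta p)^q)\le(\pi e\beta)^{q/2}$.
\end{enumerate}
\end{lem}
\begin{IEEEproof}
1) Apply Markov's inequality to (\ref{eq:op}).

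2) Deleting rows decreases $W$, so we may take $p=q$. The density of $W$ on positive definite matrices is then proportional to $e^{-\Tr W}$ \cite{Goodman}. Translating by $sI$ gives exactly $e^{-qs}$.

3) The map $x\mapsto\sqrt2\,{\rm Re}(Hx)$ is a real standard Gaussian $p\times2q$ matrix. Take $u=\sqrt p/4$. Its least singular value is at least $\sqrt p/2$ with probability at least $1-1/e$.

4) By Gram--Schmidt, $\det W$ is a product of independent Gamma variables of shapes $k=p-q+1,\dots,p$. The sequence $\sqrt k\,\Gamma(k-\frac12)/\Gamma(k)$ decreases from $\sqrt\pi$, and the product of the shapes is at least $(p/e)^q$. Thus $\EE(\det W)^{-1/2}\le(\pi e/p)^{q/2}$, and Markov's inequality applies.
\end{IEEEproof}

\begin{lem}\label{lem:ball}
For $T\ge n_t$, the unit ball of the nuclear norm satisfies $\vol(B_*)^{2/N}\le32\pi e/(n_tN)$.
\end{lem}
\begin{IEEEproof}
By Urysohn's inequality, the volume of a symmetric convex body is at most that of the ball whose radius is the spherical mean of its support function. For $B_*$ this function is the operator norm. Its spherical mean is $\EE\|\Gamma\|_{\op}/\EE\|\Gamma\|$, with $\Gamma$ Gaussian of size $n_t\times T$. H\"older's inequality gives
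\[
\EE\|\Gamma\|\ge(\EE\|\Gamma\|^2)^{3/2}(\EE\|\Gamma\|^4)^{-1/2}\ge\sqrt{n_tT/2}.
\]
By (\ref{eq:op}), the radius is at most $4/\sqrt{n_t}$.
\end{IEEEproof}

\begin{lem}\label{lem:laplace}
If $U$ has rank $r\ge1$, then as $a\to\infty$,
\[
K_a(U)\asymp a^{r(n_e-n_t)/2+r^2/4}\,e^{-2\sqrt a\,\|U\|_*}.
\]
\end{lem}
\begin{IEEEproof}
By unitary invariance we may assume $UU^*=\diag(\Sigma^2,0)$, where $\Sigma$ is the diagonal matrix of nonzero singular values. The upper left $r\times r$ block of $W_e^{-1}$ is $S^{-1}$, where $S$ is the Gram matrix of the first $r$ columns of $H_e$ after projection orthogonally to the other columns. So $S$ is Wishart with $n_e-n_t+r$ degrees of freedom, and \cite{Goodman}
\[
K_a(U)={\rm const}\cdot\int_{S\succ0}(\det S)^{n_e-n_t}e^{-\Tr S-a\Tr(\Sigma^2S^{-1})}\,dS .
\]
Substitute $S=\sqrt a\,S'$. This extracts the factor $a^{r(n_e-n_t)/2+r^2/2}$ and leaves the exponent $-\sqrt a\,\psi(S')$, with $\psi(S')=\Tr S'+\Tr(\Sigma^2S'^{-1})$. The function $\psi$ is strictly convex and tends to infinity at the boundary of the cone and at infinity. It has a nondegenerate minimum at $S'=\Sigma$, of value $2\|U\|_*$. Laplace's method in real dimension $r^2$ contributes the remaining factor $a^{-r^2/4}e^{-2\sqrt a\|U\|_*}$.
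\end{IEEEproof}

\end{document}
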